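\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\KL}{\mathsf{D}_{\mathsf{KL}}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bgam}{\bm{\gamma}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bh}{\bm{h}}
\newcommand{\br}{\bm{r}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\osc}{osc}

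\begin{document}

\title[A short proof of limit theorems for entropic optimal transport]{A Short Proof of the Limit Theorems for Entropic Optimal Transport Potentials and the Sinkhorn Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld, Kato, Rioux, and Sadhu showed that entropic optimal transport (EOT) potentials are Hadamard differentiable in the marginals, as maps into H\"older spaces, and deduced a central limit theorem for the empirical potentials. We give a short, self-contained proof under the same assumptions. The difference of two pairs of potentials solves an exact linear equation, and a geometric series provides a left inverse for that equation. The rest is the Taylor expansion of the exponential function and the central limit theorem in Hilbert space. No implicit function theorem, Fredholm theory, compactness argument, or empirical process theory is used. The same computation gives their second-order results and the null limit of the Sinkhorn divergence, with remainder bounds that are uniform over the marginals.
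\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
For compactly supported probability measures $\mu^1,\mu^2$ on $\R^d$, a smooth cost $c$, and a fixed $\varepsilon>0$, the entropic optimal transport (EOT) cost is
\begin{equation}\label{eq:EOT}
\sS_{c,\varepsilon}(\mu^1,\mu^2)=\inf_{\pi\in\Pi(\mu^1,\mu^2)}\int c\,d\pi+\varepsilon\,\KL(\pi\,\|\,\mu^1\otimes\mu^2),
\end{equation}
where $\Pi(\mu^1,\mu^2)$ is the set of couplings and $\KL$ is the Kullback--Leibler divergence. The optimal coupling and the value are determined by two functions, the EOT potentials. Statistical inference for EOT therefore depends on how the potentials change when the marginals are replaced by empirical measures.

Goldfeld, Kato, Rioux, and Sadhu \cite{GKRS24} proved that the empirical potentials satisfy a central limit theorem (CLT) in $\calC^s\times\calC^s$ for every $s$. They derived it from Hadamard differentiability of the potentials in the marginals. From a second-order version they obtained the limit law of the empirical Sinkhorn divergence when $\mu^1=\mu^2$. This paper gives an elementary proof of these results.

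\subsection{Contributions}
We prove Theorems 1--5 and Corollary 1 of \cite{GKRS24} under their original hypotheses. The contribution is the proof, which rests on one linear estimate. Let $\ba$ be the difference between the potentials of two pairs of marginals. Subtracting the two Schr\"odinger systems gives an exact equation
\[
\ba+Q\ba=\text{a term of the size of the change in the marginals},
\]
where $Q$ consists of two Markov operators. Although $Q$ depends on the unknown $\ba$, it contracts oscillations and smooths functions with constants that do not. A geometric series thus gives a bounded left inverse of $I+Q$, directly in $\calC^s\times\calC^s$.

We use this left inverse twice. For the operator $Q$ above, it shows that the potentials are Lipschitz in the marginals. For the linearized operator, it turns the Taylor expansion of $e^{\pm\ba}$ into the first and second derivatives of the potentials. The limit theorems then follow from the Hilbert space CLT and Slutsky's lemma. No result from the EOT literature is assumed; existence, uniqueness, and regularity of the potentials are obtained along the way.

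\subsection{Literature review}
Earlier proofs take one of three routes. The proof in \cite{GKRS24} applies a differentiability theorem for $Z$-functionals in the space of continuous functions on the supports, using the invertibility results of \cite{CL20}. It then extends the derivative off the supports, lifts it to $\calC^s$ by the Fa\`a di Bruno formula, and finishes with Donsker's theorem and the functional delta method. The independent proof in \cite{GLN22} linearizes the empirical Schr\"odinger system in $\calC^s$, using the convergence rates of \cite{dBGLN23} and the Fredholm alternative. See \cite{GH23} for nonsmooth costs and \cite{KL25} for differentiability in a kernel norm.

The third and shortest route is the implicit function theorem in Banach spaces. It is applied along paths of marginals in \cite{CCL24}, and in a norm suited to empirical measures in \cite[Appendix K.2]{MZL26}. On that route one checks smoothness of a map between Banach spaces, shows that its derivative is bijective after accounting for a one-dimensional kernel and cokernel, and identifies the resulting local branch with the potentials, whose basic theory is developed beforehand. We only estimate solutions that already exist. A left inverse is then enough, there is no branch to identify, and the bounds are global.

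Several of our ingredients are known. Contraction of the Sinkhorn iteration in Hilbert's projective metric, and the existence proof based on it, are classical \cite{FL89,CGP16}. Deriving the contraction by differentiating along a segment and applying Doeblin's minorization is also a known argument; see, e.g., \cite{Via19}. A lower bound on the kernel is used for the linearized system in \cite[Section 8]{DLP26}, where the cost is perturbed. Contraction was used to prove Lipschitz stability in \cite{DDD24} and $n^{-1/2}$ rates in the sup-norm in \cite{Bel26}, and Lipschitz bounds in negative Sobolev norms appear in \cite{CCL24}. The option of obtaining the CLT for the linear term by a Sobolev embedding is mentioned in \cite{GLN22}. What we add is the observation that one left inverse, valid for all these Markov operators at once, carries the whole first- and second-order theory.

\subsection{Organization}
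Section \ref{sec:background} fixes the setting. Sections \ref{sec:main} and \ref{sec:diff} state the limit theorems and the differentiability results, and Section \ref{sec:proofs} proves them. Section \ref{sec:discussion} comments on the scope of the method. Appendix \ref{app:tools} states the three textbook facts used in the probabilistic step.

\subsection{Notation}
Let $\calX\subset\R^d$ be a closed ball and $\calP(\calX)$ the set of Borel probability measures on it. For $s\in\NN$, the space $\calC^s(\calX)$ has norm $\|f\|_s=\sum_{m=0}^s\max_{|k|=m}\|D^kf\|_\infty$ and unit ball $B^s$. We write $\osc f=\max f-\min f$. For a finite signed measure $\gamma$ on $\calX$, set $\gamma(f)=\int f\,d\gamma$ and
\[
\|\gamma\|_{-s}=\sup_{f\in B^s}|\gamma(f)|,
\]
which is its norm in $\ell^\infty(B^s)$.

Bold letters denote pairs, indexed by $i\in\{1,2\}$, and $j=3-i$ is always the other index. Products and functions of pairs are taken componentwise, and $\one=(1,1)$. The norm or oscillation of a pair is the larger of those of its components, and $\langle\bgam,\bff\rangle=\gamma^1(f_1)+\gamma^2(f_2)$. Set $\DD^s=\calC^s(\calX)\times\calC^s(\calX)$, and let $\MM^s$ be the closure of the pairs of finite signed measures in $\ell^\infty(B^s)\times\ell^\infty(B^s)$. The pairing extends continuously to $\MM^s\times\DD^s$. A map is \emph{quadratic} if it is the restriction of a bounded bilinear map to the diagonal; it is then continuous and homogeneous of degree $2$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $c,\varepsilon,\calX$, and $s$.

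\section{Background and preliminaries}\label{sec:background}

\subsection{EOT potentials}
As in \cite{GKRS24}, the cost $c:\R^d\times\R^d\to[0,\infty)$ is symmetric and infinitely differentiable. Fix any reference points $x_1^\circ,x_2^\circ\in\calX$, and call a pair $\bff$ \emph{normalized} if $f_1(x_1^\circ)=f_2(x_2^\circ)$. The \emph{Schr\"odinger system} for $\bmu=(\mu^1,\mu^2)\in\calP(\calX)^2$ is
\begin{equation}\label{eq:system}
\int e^{(\varphi_i(x)+\varphi_j(y)-c(x,y))/\varepsilon}\,d\mu^j(y)=1\qquad\text{for all }x\in\calX,\ i=1,2.
\end{equation}
If $(\varphi_1,\varphi_2)$ is a solution, so is $(\varphi_1+\lambda,\varphi_2-\lambda)$, and exactly one such shift is normalized.

\begin{lemma}[Regularity of EOT potentials]\label{lem:regularity}
Let $s\in\NN$ and $\bmu,\bnu\in\calP(\calX)^2$.
\begin{enumerate}
\item[(i)] The system \eqref{eq:system} has a unique normalized continuous solution $\bphi^{\bmu}$, the pair of \emph{EOT potentials}.
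\item[(ii)] $\bphi^{\bmu}\in\DD^s$ and $\|\bphi^{\bmu}\|_s\le C$.
\item[(iii)] $\|\bphi^{\bnu}-\bphi^{\bmu}\|_s\le C\|\bnu-\bmu\|_{-s}$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec:proof-regularity}.

\subsection{EOT map and Sinkhorn divergence}
By \eqref{eq:system}, the measure $\pi^\star$ with density $e^{(\varphi_1^{\bmu}(x)+\varphi_2^{\bmu}(y)-c(x,y))/\varepsilon}$ with respect to $\mu^1\otimes\mu^2$ is a coupling. The objective in \eqref{eq:EOT} equals $\langle\bmu,\bphi^{\bmu}\rangle+\varepsilon\KL(\pi\|\pi^\star)$. Hence $\pi^\star$ is optimal and
\begin{equation}\label{eq:value}
\sS_{c,\varepsilon}(\bmu)=\langle\bmu,\bphi^{\bmu}\rangle.
\end{equation}
For $c(x,y)=\|x-y\|^2/2$, the \emph{EOT map} is the conditional mean
\[
T^{\bmu}(x)=\int y\,e^{(\varphi_1^{\bmu}(x)+\varphi_2^{\bmu}(y)-c(x,y))/\varepsilon}\,d\mu^2(y)=x-\nabla\varphi_1^{\bmu}(x),
\]
where the second equality comes from differentiating \eqref{eq:system}. For general $c$, the \emph{Sinkhorn divergence} is
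\[
\bar\sS_{c,\varepsilon}(\mu^1,\mu^2)=\sS_{c,\varepsilon}(\mu^1,\mu^2)-\tfrac12\sS_{c,\varepsilon}(\mu^1,\mu^1)-\tfrac12\sS_{c,\varepsilon}(\mu^2,\mu^2).
\]

\section{Main results}\label{sec:main}
Take two independent i.i.d.\ samples $X_1^i,\dots,X_n^i\sim\mu^i$, $i=1,2$, and let $\hat\bmu_n=(\hat\mu_n^1,\hat\mu_n^2)$ be the pair of empirical measures. The statements below are Theorem 1, Corollary 1, and Theorem 2 of \cite{GKRS24}.

\subsection{Limit theorems for EOT potentials and maps}

\begin{theorem}[CLT for the potentials]\label{thm:clt}
For all $s\in\NN$ and $\bmu\in\calP(\calX)^2$, there is a centered Gaussian random variable $\bm G^{\bmu}$ in $\calC^s(\calX)\times\calC^s(\calX)$ such that, in this space,
\[
\sqrt n\,\big(\bphi^{\hat\bmu_n}-\bphi^{\bmu}\big)\stackrel{d}{\to}\bm G^{\bmu}.
\]
\end{theorem}

\begin{corollary}[CLT for the map]\label{cor:map}
If $c(x,y)=\|x-y\|^2/2$, then $\sqrt n\,(T^{\hat\bmu_n}-T^{\bmu})$ converges in distribution in $\calC^{s-1}(\calX;\R^d)$ to the centered Gaussian variable $-\nabla G_1^{\bmu}$.
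\end{corollary}

\subsection{Limit theorem for the Sinkhorn divergence}

\begin{theorem}[Null limit]\label{thm:null}
If $\mu^1=\mu^2=\mu$, then $n\,\bar\sS_{c,\varepsilon}(\hat\bmu_n)$ converges in distribution to a random variable $\chi_\mu$. If $\bar\sS_{c,\varepsilon}$ is nonnegative, then either $\chi_\mu=0$ a.s.\ or the support of $\chi_\mu$ is $[0,\infty)$.
\end{theorem}

\section{Differentiability of EOT potentials and Sinkhorn divergence}\label{sec:diff}
The limit theorems follow from two deterministic expansions. Throughout this section, $s\in\NN$ and $\bmu\in\calP(\calX)^2$ are arbitrary.

\begin{theorem}[Expansion of the potentials]\label{thm:potentials}
There are a bounded linear map $[\bphi^{\bmu}]':\MM^s\to\DD^s$ and a quadratic map $[\bphi^{\bmu}]'':\MM^s\to\DD^s$ such that, for all $\bnu\in\calP(\calX)^2$ and $\bgam=\bnu-\bmu$,
\begin{align}
\big\|\bphi^{\bnu}-\bphi^{\bmu}-[\bphi^{\bmu}]'(\bgam)\big\|_s&\le C\|\bgam\|_{-s}^2,\label{eq:first}\\
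\big\|\bphi^{\bnu}-\bphi^{\bmu}-[\bphi^{\bmu}]'(\bgam)-\tfrac12[\bphi^{\bmu}]''(\bgam)\big\|_s&\le C\|\bgam\|_{-s}^3.\label{eq:second}
\end{align}
\end{theorem}

\begin{theorem}[Expansion of the Sinkhorn divergence]\label{thm:divergence}
If $\bmu=(\mu,\mu)$, there is a quadratic map $\Delta_\mu:\MM^s\to\R$ such that, for all $\bnu\in\calP(\calX)^2$ and $\bgam=\bnu-\bmu$,
\[
\big|\bar\sS_{c,\varepsilon}(\bnu)-\tfrac12\Delta_\mu(\bgam)\big|\le C\|\bgam\|_{-s}^3.
\]
\end{theorem}

Substituting $t\bgam_t$ for $\bgam$ and using continuity of the three maps gives the following.

\begin{corollary}[Hadamard differentiability]\label{cor:hadamard}
Let $\bmu_t=\bmu+t\bgam_t\in\calP(\calX)^2$, with $\bgam_t\to\bgam$ in $\ell^\infty(B^s)\times\ell^\infty(B^s)$ as $t\downarrow0$. Then $\bgam\in\MM^s$ and, in $\calC^s(\calX)\times\calC^s(\calX)$,
\[
\frac{\bphi^{\bmu_t}-\bphi^{\bmu}}{t}\to[\bphi^{\bmu}]'(\bgam),\qquad
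\frac{\bphi^{\bmu_t}-\bphi^{\bmu}-t[\bphi^{\bmu}]'(\bgam_t)}{t^2/2}\to[\bphi^{\bmu}]''(\bgam).
\]
If $\bmu=(\mu,\mu)$, then also $\bar\sS_{c,\varepsilon}(\bmu_t)/(t^2/2)\to\Delta_\mu(\bgam)$.
\end{corollary}

\begin{remark}[Comparison with \cite{GKRS24}]
The three limits contain Theorems 3, 4, and 5 of \cite{GKRS24}, respectively. There the support of $\mu_t^i$ must lie in that of $\mu^i$, and the second limit is taken in the sup-norm. Neither restriction is needed here.
\end{remark}

\section{Proofs for Sections \ref{sec:background}--\ref{sec:diff}}\label{sec:proofs}
Replacing $(c,\varepsilon)$ by $(c/\varepsilon,1)$ divides potentials and costs by $\varepsilon$, so we take $\varepsilon=1$. We use two calculus facts freely. By the Leibniz rule, $\|fg\|_s\le C\|f\|_s\|g\|_s$, so the exponential series converges in $\calC^s(\calX)$ with the usual remainder bounds on bounded sets. By the chain rule, $\|1/u\|_s$ and $\|\log u\|_s$ are bounded when $\|u\|_s$ is bounded and $u$ is bounded below by a positive constant.

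\subsection{A linear estimate}
Set $\kappa=\min_{\calX\times\calX}e^{-c}\in(0,1]$ and $\theta=1-\kappa$. For a finite signed measure $\gamma$, define
\[
\Gamma\gamma(x)=\int e^{-c(x,y)}\,d\gamma(y).
\]
For $\rho\in\calP(\calX)$ we have $\kappa\le\Gamma\rho\le1$. Differentiation under the integral sign gives
\begin{equation}\label{eq:Gamma}
\|\Gamma(h\rho)\|_s\le C\|h\|_\infty,\qquad\|\Gamma(h\gamma)\|_s\le C\|h\|_s\|\gamma\|_{-s}.
\end{equation}
Consider the Markov operator $P_\rho h=\Gamma(h\rho)/\Gamma\rho$. Its kernel has density at least $\kappa$ with respect to $\rho$. Thus $P_\rho h(x)-\kappa\rho(h)$ is the integral of $h$ against a nonnegative measure of mass $\theta$, and it lies in $[\theta\min h,\theta\max h]$. Together with \eqref{eq:Gamma}, this shows that $Q=P_\rho$ satisfies
\begin{equation}\label{eq:admissible}
Q1=1,\qquad\osc(Qh)\le\theta\osc h,\qquad\|Qh\|_s\le C_0\|h\|_\infty\qquad(h\in\calC(\calX)),
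\end{equation}
with $C_0$ independent of $\rho$. Call a linear operator $Q:\calC(\calX)\to\calC^s(\calX)$ \emph{admissible} if it satisfies \eqref{eq:admissible}. Averages of admissible operators are admissible.

Define the Sinkhorn transform $F_\nu g=-\log\Gamma(e^g\nu)$ for $\nu\in\calP(\calX)$ and $g\in\calC(\calX)$. Then $\frac{d}{dt}F_\nu(g+th)=-P_{\rho_t}h$, where $\rho_t$ is the probability measure proportional to $e^{g+th}\nu$. Integrating in $t$,
\begin{equation}\label{eq:secant}
F_\nu(g+h)=F_\nu g-Qh,\qquad\text{where }Q=\int_0^1P_{\rho_t}\,dt\ \text{ is admissible}.
\end{equation}

On pairs, operators act crosswise. We write $(F_{\bnu}\bff)_i=F_{\nu^j}f_j$, so that the Schr\"odinger system for $\bnu$ is $\bphi=F_{\bnu}\bphi$. Likewise, a pair $Q=(Q_1,Q_2)$ of admissible operators acts by $(Q\bff)_i=Q_if_j$.

\begin{lemma}[Left inverse]\label{lem:inverse}
For every admissible pair $Q$, there is a linear operator $L_Q$ on $\DD^s$ of norm at most $C$ such that $L_Q(\ba+Q\ba)=\ba$ for all normalized $\ba\in\DD^s$.
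\end{lemma}

\begin{proof}
Let $(N\bff)_i=f_i-f_i(x_i^\circ)$. Since $Q$ maps pairs of constants to pairs of constants, $NQ=NQN$. By \eqref{eq:admissible}, for $\br\in\DD^s$ and $m\ge1$,
\[
\|NQ^m\br\|_s\le C\|NQ^{m-1}\br\|_\infty\le C\osc(Q^{m-1}\br)\le C\theta^{m-1}\|\br\|_s.
\]
Hence
\begin{equation}\label{eq:L}
L_Q\br=\bb+\tfrac12(\br-Q\bb)_1(x_1^\circ)\,\one,\qquad\bb=\sum_{m\ge0}(-1)^mNQ^m\br,
\end{equation}
defines a linear operator of norm at most $C$. If $\br=\ba+Q\ba$, the series telescopes to $\bb=N\ba$. If $\ba$ is also normalized, then $\ba=\bb+\alpha\one$ for a scalar $\alpha$, and $\br-Q\bb=\bb+2\alpha\one$. As $b_1(x_1^\circ)=0$, we get $L_Q\br=\bb+\alpha\one=\ba$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:regularity}}\label{sec:proof-regularity}
\underline{Step 1} (Existence). By \eqref{eq:secant}, $F_{\mu^1}F_{\mu^2}$ induces a strict contraction of the Banach space $(\calC(\calX)/\R,\osc)$. So there are $g$ and a constant $\lambda$ such that $f=F_{\mu^2}g$ satisfies $F_{\mu^1}f=g+\lambda$. The integral of $e^{f(x)+g(y)-c(x,y)}$ against $\mu^1\otimes\mu^2$ equals $1$ if we integrate in $y$ first, and $e^{-\lambda}$ if we integrate in $x$ first. Thus $\lambda=0$, and a shift of $(f,g)$ is a normalized solution. Every continuous solution lies in $\DD^s$, because $\bphi=F_{\bmu}\bphi$.

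\underline{Step 2} (Estimates). Let $\bphi^{\bnu}$ be a normalized solution for $\bnu$, let $\bff\in\DD^s$ be normalized, and put $\ba=\bphi^{\bnu}-\bff$. By \eqref{eq:secant}, $\bff+\ba=F_{\bnu}(\bff+\ba)=F_{\bnu}\bff-Q\ba$ for an admissible pair $Q$. That is, $\ba+Q\ba=F_{\bnu}\bff-\bff$, and Lemma \ref{lem:inverse} gives
\begin{equation}\label{eq:residual}
\|\bphi^{\bnu}-\bff\|_s\le C\|F_{\bnu}\bff-\bff\|_s.
\end{equation}
Taking for $\bff$ another normalized solution proves uniqueness. Taking $\bff=0$ proves (ii), since $\|\log\Gamma\nu^j\|_s\le C$.

For (iii), take $\bff=\bphi^{\bmu}$. For a pair of signed measures $\bgam$, define
\[
(K\bgam)_i(x)=\int e^{\varphi_i^{\bmu}(x)+\varphi_j^{\bmu}(y)-c(x,y)}\,d\gamma^j(y).
\]
By \eqref{eq:system}, (ii), and \eqref{eq:Gamma},
\begin{equation}\label{eq:K}
K\bmu=\one,\qquad\|K(\bh\bgam)\|_s\le C\|\bh\|_s\|\bgam\|_{-s}.
\end{equation}
For $\bgam=\bnu-\bmu$ we have $\|\bgam\|_{-s}\le2$ and
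\[
F_{\bnu}\bphi^{\bmu}-\bphi^{\bmu}=-\log K\bnu=-\log(\one+K\bgam)=-K\bgam\int_0^1\frac{dt}{\one+tK\bgam}.
\]
The denominator equals $K(\bmu+t\bgam)$, which is bounded in $\DD^s$ and at least $1/C$ by (ii). So the right-hand side has norm at most $C\|\bgam\|_{-s}$, and (iii) follows from \eqref{eq:residual}. \qed

\subsection{Proof of Theorem \ref{thm:potentials}}
Let $P\bh=K(\bh\bmu)$. By \eqref{eq:system}, $P_i=P_\rho$ with $\rho$ proportional to $e^{\varphi_j^{\bmu}}\mu^j$, so $P$ is an admissible pair. Put $\ba=\bphi^{\bnu}-\bphi^{\bmu}$ and $\delta=\|\bgam\|_{-s}\le2$. The Schr\"odinger system for $\bnu$ reads
\begin{equation}\label{eq:exact}
e^{-\ba}=K(e^{\ba}\bnu)=P(e^{\ba})+K(e^{\ba}\bgam).
\end{equation}
By Lemma \ref{lem:regularity}(iii), $\|\ba\|_s\le C\delta$. Expanding the exponentials in $\DD^s$ and using \eqref{eq:K},
\[
\one-\ba+\tfrac12\ba^2=\one+P\ba+\tfrac12P(\ba^2)+K\bgam+K(\ba\bgam)+O(\delta^3).
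\]
Solve for $\ba+P\ba$ and apply $L_P$. Since $\ba$ is normalized, this gives
\begin{equation}\label{eq:solved}
\ba=-L_PK\bgam+\tfrac12L_P\big\{\ba^2-P(\ba^2)-2K(\ba\bgam)\big\}+O(\delta^3).
\end{equation}
Define
\[
[\bphi^{\bmu}]'(\bgam)=\bh:=-L_PK\bgam,\qquad[\bphi^{\bmu}]''(\bgam)=L_P\big\{\bh^2-P(\bh^2)-2K(\bh\bgam)\big\}.
\]
By \eqref{eq:K}, these extend to a bounded linear map and a quadratic map on $\MM^s$. The braces in \eqref{eq:solved} are $O(\delta^2)$, so $\ba=\bh+O(\delta^2)$, which is \eqref{eq:first}. Replacing $\ba$ by $\bh$ inside the braces then costs $O(\delta^3)$, which gives \eqref{eq:second}. \qed

\subsection{Proof of Theorem \ref{thm:divergence}}
Keep the notation of the preceding proof. Pair \eqref{eq:exact} with $\bmu$. By Fubini's theorem, \eqref{eq:system}, and the symmetry of $c$, we obtain $\langle\bmu,e^{-\ba}\rangle=\langle\bnu,e^{\ba}\rangle$. Expanding both sides,
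\[
\langle\bmu+\bnu,\ba\rangle=-\tfrac12\langle\bgam,\ba^2\rangle+O(\delta^3)=O(\delta^3).
\]
Let $q(\bgam)=\langle\bgam,[\bphi^{\bmu}]'(\bgam)\rangle$. By \eqref{eq:value} and \eqref{eq:first},
\begin{align*}
\sS_{c,1}(\bnu)-\sS_{c,1}(\bmu)&=\langle\bgam,\bphi^{\bmu}\rangle+\tfrac12\langle\bgam,\ba\rangle+\tfrac12\langle\bmu+\bnu,\ba\rangle\\
&=\langle\bgam,\bphi^{\bmu}\rangle+\tfrac12q(\bgam)+O(\delta^3).
\end{align*}
For $\bmu=(\mu,\mu)$, apply this to $(\nu^1,\nu^2)$, $(\nu^1,\nu^1)$, and $(\nu^2,\nu^2)$. With
\[
\Delta_\mu(\bgam)=q(\gamma^1,\gamma^2)-\tfrac12q(\gamma^1,\gamma^1)-\tfrac12q(\gamma^2,\gamma^2),
\]
the result is
\[
\bar\sS_{c,1}(\bnu)=\tfrac12(\gamma^1-\gamma^2)(\varphi_1^{\bmu}-\varphi_2^{\bmu})+\tfrac12\Delta_\mu(\bgam)+O(\delta^3).
\]
The swapped pair $(\varphi_2^{\bmu},\varphi_1^{\bmu})$ also solves \eqref{eq:system}, so $\varphi_1^{\bmu}-\varphi_2^{\bmu}$ is constant by uniqueness. As $\gamma^1$ and $\gamma^2$ have total mass zero, the first term vanishes. \qed

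\begin{remark}[Explicit form]
When $\bmu=(\mu,\mu)$, both components of $K$ have the same kernel, and so do those of $P$. Denote the one-component operators by the same letters. If each $\gamma^i$ has mass zero, we may insert the series \eqref{eq:L} into $q$ and discard all constants. The odd powers of $P$ cancel in $\Delta_\mu$, leaving $\Delta_\mu(\bgam)=\sum_{m\ge0}\eta(P^{2m}K\eta)$ with $\eta=\gamma^1-\gamma^2$. This agrees with the Hessian computed in \cite{LLMST24}; see also \cite{GLN22}.
\end{remark}

\subsection{Proofs for Section \ref{sec:main}}
Since $\|\delta_x-\delta_y\|_{-s}\le C\|x-y\|$, Lemma \ref{lem:regularity}(iii) and \eqref{eq:value} show that all our statistics are continuous functions of the sample, hence measurable. The inclusion $\DD^{s+1}\subset\DD^s$ is bounded and linear, so we may assume $s>d/2$.

Let $W$ be the Sobolev space $W^{s,2}$ on the interior of $\calX$. By (T1) in Appendix \ref{app:tools}, the finite signed measures embed in the separable Hilbert space $W^*$, and $\sup_x\|\delta_x\|_{W^*}<\infty$. Let $\HH$ be the closure of the pairs of such measures in $W^*\times W^*$. Since $\calC^s(\calX)\subset W$ continuously, $\|\bgam\|_{-s}\le C\|\bgam\|_{\HH}$. Thus $\HH$ maps continuously into $\MM^s$, and we may regard $[\bphi^{\bmu}]'$ and $\Delta_\mu$ as continuous maps on $\HH$.

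The pairs $(\delta_{X_\ell^1},\delta_{X_\ell^2})$ are i.i.d.\ bounded random elements of $\HH$ with mean $\bmu$. (They are weakly measurable, hence measurable by separability.) By (T2),
\[
\bm Z_n:=\sqrt n\,(\hat\bmu_n-\bmu)\stackrel{d}{\to}\bm Z\quad\text{in }\HH,
\]
where $\bm Z$ is centered Gaussian. In particular, $\|\bm Z_n\|_{\HH}$ is bounded in probability.

\begin{proof}[Proof of Theorem \ref{thm:clt} and Corollary \ref{cor:map}]
By \eqref{eq:first},
\[
\sqrt n\,\big(\bphi^{\hat\bmu_n}-\bphi^{\bmu}\big)=[\bphi^{\bmu}]'(\bm Z_n)+O\big(n^{-1/2}\|\bm Z_n\|_{\HH}^2\big)\quad\text{in }\DD^s.
\]
By the continuous mapping theorem and Slutsky's lemma, this converges in distribution to $\bm G^{\bmu}=[\bphi^{\bmu}]'(\bm Z)$. The limit is a bounded linear image of $\bm Z$, so it is centered Gaussian. For the corollary, apply the bounded linear map $\bff\mapsto-\nabla f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
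By Theorem \ref{thm:divergence},
\[
n\,\bar\sS_{c,1}(\hat\bmu_n)=\tfrac12\Delta_\mu(\bm Z_n)+O\big(n^{-1/2}\|\bm Z_n\|_{\HH}^3\big)\stackrel{d}{\to}\tfrac12\Delta_\mu(\bm Z)=:\chi_\mu.
\]
By (T3), the support $V$ of $\bm Z$ is a linear subspace. The support of $\chi_\mu$ is the closure of $\frac12\Delta_\mu(V)$, which by homogeneity is invariant under multiplication by nonnegative scalars. If $\bar\sS_{c,1}\ge0$, then $\chi_\mu\ge0$ a.s., so this support is $\{0\}$ or $[0,\infty)$.
\end{proof}

\section{Discussions}\label{sec:discussion}
The bootstrap, efficiency, and independence testing results of \cite{GKRS24} are derived there from Hadamard differentiability. Corollary \ref{cor:hadamard} supplies that input for the potentials and for the divergence under the null, and we have not revisited those derivations. We close with two limitations of the method.

\subsection{Unbounded supports}
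The proof needs $\kappa=\min e^{-c/\varepsilon}>0$, and its constants grow like powers of $1/\kappa$. Like \cite{GKRS24}, it does not treat unbounded supports or the regime $\varepsilon\to0$.

\subsection{Multimarginal EOT}
With three or more marginals, each equation of the Schr\"odinger system involves a sum of several other potentials, and the contraction behind Lemma \ref{lem:inverse} can fail. We therefore make no claim about the multimarginal extension outlined in the closing discussion of \cite{GKRS24}. The methods of \cite{CL20,CCL24} are suited to that case.

\appendix
\section{Technical tools}\label{app:tools}
\begin{enumerate}
\item[(T1)] \emph{Sobolev embedding} \cite[Theorem 4.12]{AF03}. If $s>d/2$ is an integer, the Sobolev space $W^{s,2}$ of an open ball in $\R^d$ embeds continuously in the space of continuous functions on the closed ball.
\item[(T2)] \emph{Hilbert space CLT} \cite[Section 1.8]{vdVW96}. If $Y_1,Y_2,\dots$ are i.i.d.\ in a separable Hilbert space and $\E\|Y_1\|^2<\infty$, then $n^{-1/2}\sum_{\ell=1}^n(Y_\ell-\E Y_1)$ converges in distribution to a centered Gaussian variable.
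\item[(T3)] \emph{Gaussian supports} \cite[Section 3.6]{Bog98}. The support of a centered Gaussian measure on a separable Hilbert space is a closed linear subspace.
\end{enumerate}

\end{document}
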